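# Optimal spin squeezing of dephasing atoms by controlling only the cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a method for squeezing an ensemble of two-level atoms that dephase individually and are coupled to a lossy cavity. Known schemes for this system give a squeezing parameter $\xi^2\propto C_\phi^{-1/2}$, where $C_\phi$ is the collective cooperativity defined with the dephasing rate. We show that *one impedance-matched pulse, added to a weakly squeezed Floquet cavity, improves this to $\xi^2\propto C_\phi^{-1}$* in a large ensemble. The pulse deposits a sharply defined number of excitations, and dephasing cannot change that number. With ideal photon counting, the same principle gives *Heisenberg scaling at fixed coupling, cavity loss and dephasing*. We also prove that no control of the cavity can improve on $C_\phi^{-1}$ at a fixed time, or on $C^{-1/2}$, where $C$ is the cooperativity defined with the spontaneous-emission rate.

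## I. Introduction

A spin-squeezed ensemble of $N$ atoms resolves a small rotation better than $N$ independent atoms do [1,2]. Cavities can generate such states, but their performance is limited by photon loss and single-atom noise. For solid-state spins, such as nitrogen-vacancy (NV) centers, the dominant single-atom noise is dephasing.

Qin *et al.* [3] showed that a weak two-photon drive and a frequency modulation, both applied to the cavity, realize dissipative spin squeezing of the kind studied in Ref. [4]. Their scheme approaches the Heisenberg limit $\xi^2\propto N^{-1}$ when atomic decoherence is neglected. Groszkowski *et al.* later obtained $\xi^2\propto C_\phi^{-1/2}$ under dephasing by parametrically induced twisting [5], and $\xi^2\propto C^{-1/2}$ under spontaneous emission with an engineered squeezed reservoir [6]. To our knowledge, these are the best scalings reported for two-level atoms in a lossy cavity with Markovian noise. Both mean $\xi^2\propto N^{-1/2}$ at fixed rates. Recent proposals give $N^{-1/3}$ from vacuum Rabi oscillations [7], and exponents between about $-0.5$ and $-0.6$ from monitored superradiance [8].

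An inverse-linear law is known for nondemolition measurements on cycling transitions, where an auxiliary level couples the light directly to the populations [9]. A two-level atom has no such coupling. Moreover, as far as we know, the limits set by the cooperativity have been derived only for particular protocols or within Gaussian approximations [9,10].

In this work, we obtain the inverse-linear law for two-level atoms and show that it is optimal. The mechanism is that *the cavity fixes how many excitations the ensemble holds, while dephasing only redistributes them among collective modes*. We give a measurement-free scheme based on the device of Ref. [3], a counting scheme with Heisenberg scaling, and a bound valid for arbitrary cavity control. Both schemes are pulsed. Little is lost by this, since with dephasing alone the strong squeezing of dissipative schemes is itself a long transient, and their true steady state is limited to 3 dB [6].

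Several ingredients are borrowed. Squeezing by complete absorption of squeezed light is due to Ref. [11], and absorption by time-reversed emission to Ref. [12]. The squeezing dissipator with an added drive has been studied for continuous sensing [13]. Mixing superradiant light with a local oscillator is used in Ref. [8]. Our bound builds on variance averages over pure-state decompositions [14] and on weakly entangled unravelings [15].

## II. Physical model

We consider $N$ atoms with collective spin $S_\alpha=\frac12\sum_j\sigma_j^\alpha$, coupled to a cavity mode $a$. The master equation is

$$
\dot\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho+\sum_{j=1}^N\Big(\gamma\mathcal D[\sigma_j^-]+\frac{\gamma_\phi}{2}\mathcal D[\sigma_j^z]\Big)\rho, \tag{1}
$$

$$
H=g(aS_++a^\dagger S_-)+H_c(t).
$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, and $H_c$ contains the cavity controls. We keep the atomic noise local throughout. The two cooperativities are

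$$
C=\frac{Ng^2}{\kappa\gamma},\qquad C_\phi=\frac{Ng^2}{\kappa\gamma_\phi}.
$$

We use the Wineland parameter $\xi^2=N\,\mathrm{Var}(S_\perp)_{\min}/|\langle\mathbf S\rangle|^2$ [1], and write $N_e=S_z+N/2$ for the number of excited atoms.

For a large parametric detuning $\Delta_c$, the drives of Ref. [3] reduce $H$ to

$$
H_{\rm eff}=ga^\dagger(G_-S_-+G_+S_+)+{\rm H.c.}=g_xXS_x-g_yPS_y. \tag{2}
$$

Here $G_+<G_-\ll1$ are set by the two drive amplitudes, $X=a+a^\dagger$, $P=-i(a-a^\dagger)$, and $g_{x,y}=g(G_-\pm G_+)$. We define

$$
\mathcal G=G_-+G_+,\qquad \epsilon=\frac{g_y}{g_x},\qquad R=\frac{2Ng_xg_y}{\kappa}=2\epsilon\,\mathcal G^2\frac{Ng^2}{\kappa}.
$$

The scheme of Ref. [3] squeezes $S_x$ while the atoms stay near the ground state. There, dephasing acts on the spin wave like a decay at rate $2\gamma_\phi$. For $\gamma=0$ and $\gamma_\phi\ll R,\kappa$, the steady-state formula of that work then becomes

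$$
\xi^2\simeq\epsilon+\frac{\gamma_\phi}{R}\ \ge\ \sqrt{\frac{2}{\mathcal G^2C_\phi}}. \tag{3}
$$

The square root arises because dephasing adds noise directly to the squeezed component.

We squeeze $S_z$ instead. The operator

$$
Q=N_e+\tfrac14\left(X^2/\epsilon+\epsilon P^2\right) \tag{4}
$$

commutes with $H_{\rm eff}$ and with every $\sigma_j^z$. For $\gamma=0$, it changes only through the cavity input and output. We add a resonant pulse $H_d=-F(t)X/2$ and shape it so that

$$
F(t)=\kappa\langle P\rangle(t). \tag{5}
$$

This is the impedance-matching condition, under which no mean field leaves the cavity. The waveform is computed in advance, so no feedback is needed. The pulse ends when the mean spin reaches the equator and the mean cavity field vanishes. All drives are then switched off.

## III. Large-ensemble limit

We take $N\to\infty$ at fixed $Ng^2$, $\epsilon$ and noise rates. This is the limit used in Ref. [3], except that we do not assume that few atoms are excited.

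Let first $\gamma=0$. Appendix A shows that under Eq. (5) all atomic fluctuations cancel from the equation for $Q$. The variance of $Q$ then grows by $\epsilon$ for each excitation deposited. At the equator,

$$
\mathrm{Var}(S_z)=\epsilon N/2, \tag{6}
$$

*whatever the dephasing rate*. Dephasing only shortens the mean spin. For $2\gamma_\phi<R\ll\kappa$, we find $\langle S_x\rangle^2=\frac{N^2}{4}(1-2\gamma_\phi/R)$. Since $S_z$ is now transverse to the mean spin,

$$
\xi^2=\frac{2\epsilon}{1-2\gamma_\phi/R}.
$$

This is smallest at $R=4\gamma_\phi$, where

$$
\boxed{\ \xi^2=\frac{8}{\mathcal G^2C_\phi}\ } \tag{7}
$$

Equation (7) is four times the square of the optimum in Eq. (3). The squeezing in decibels is therefore doubled, less 6 dB. After the pulse, $\mathrm{Var}(S_z)$ is frozen and $\xi^2$ grows only as $e^{2\gamma_\phi t}$.

Spontaneous emission does change $N_e$. To leading order in $\gamma/R$, and with $\eta=\gamma_\phi/R$, it gives

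$$
\xi^2=\frac{2}{1-2\eta}\left[\epsilon+\frac{\gamma}{R}\ln\frac{2-2\eta}{1-2\eta}\right]. \tag{8}
$$

The choice $\epsilon=2/(\mathcal G^2C_\phi)+1/(\mathcal G\sqrt C)$ ensures $\eta\le1/4$ and $\gamma/R\le1/(2\mathcal G\sqrt C)$. Hence, for large $\mathcal G\sqrt C$,

$$
\xi^2\le\frac{8}{\mathcal G^2C_\phi}+\frac{6.2}{\mathcal G\sqrt C}. \tag{9}
$$

The pulse also works with the squeezed reservoir of Ref. [6]. For a strongly squeezed reservoir, Eqs. (3) and (6)–(9) hold with $\mathcal G=1$ (Appendix A).

These results are leading terms in $1/N$. The antisqueezed variance is of order $N/\epsilon$, so we estimate that the curvature of the Bloch sphere adds about $\epsilon^{-2}$ to $\mathrm{Var}(S_z)$. Equation (7) should therefore be used only for $N\epsilon^3\gg1$, and it does not by itself imply Heisenberg scaling.

## IV. Heisenberg scaling

The curvature limit disappears if the excitations are counted one at a time. Let $\gamma=0$. We give the resonant cavity a second port that leads to an ideal photon counter, and choose the total linewidth $K=\kappa C_\phi/2$.

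The mean photon number is then at most about $(2\gamma_\phi/g)^2$. For $\gamma_\phi\ll g$, a condition independent of $N$, the cavity can be eliminated. This leaves the local dephasing and a collective decay $\Gamma\mathcal D[S_-]$, with

$$
\Gamma=\frac{4g^2}{K}=\frac{8\gamma_\phi}{N}.
$$

Each emitted photon escapes detection with probability $\nu=\kappa/K=2/C_\phi$. The protocol has three steps.

1. Invert the atoms with a short pulse sent through the cavity.
2. Count photons up to a preset threshold, chosen so that the final $\langle S_z\rangle$ vanishes.
3. Mix the output with a local oscillator on a balanced beam splitter. At the next click, decouple the cavity. If the minus port clicked, shift the phase of all later pulses by $\pi$.

The last step gives the ensemble a mean spin. No run is discarded, but the duration is random.

Appendix B proves, with no approximation beyond the elimination of the cavity, that the output averaged over all runs satisfies

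$$
\boxed{\ \xi^2\le\frac{74}{N}\left(1+\frac{\sqrt{\kappa\gamma_\phi}}{g}\right)^2\ } \tag{10}
$$

for all $N\ge10$, even or odd, and $C_\phi\ge100$. *Heisenberg scaling thus survives local dephasing and cavity loss at fixed rates.*

## V. Limit for arbitrary cavity control

We now allow any Hamiltonian, dissipation and measurement on the cavity and on ancillas coupled to it. We also allow uniform fields $\mathbf B(t)\cdot\mathbf S$ and feedback of the measurement results. The coupling $g$ and the three unobserved noise channels in Eq. (1) are fixed. The atoms start in a product state or a mixture of product states, at most classically correlated with the rest.

Appendix C proves that, for every $N$ and at every fixed time,

$$
\boxed{\ \xi^2\ge\frac{1}{6+\min\{8\sqrt C,\ 2C_\phi\}}\ } \tag{11}
$$

The proof uses no adiabatic, spin-wave or Gaussian approximation. Together, Eqs. (9) and (11) show that *the best squeezing of a large ensemble is of order $C^{-1/2}+C_\phi^{-1}$* when both cooperativities are large. For $\gamma=0$ and $\mathcal G=1$, the matched pulse is asymptotically within a factor of 16 of the bound.

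Equation (11) covers the full time-dependent Hamiltonians of Refs. [3,5]. At fixed $\gamma>0$, no amount of intracavity squeezing or nonlinearity can give better than $N^{-1/2}$. The bound does not cover postselection, random stopping times, or replacing the vacuum of the loss channel itself by squeezed vacuum.

## VI. Proposed experimental implementation

The matched pulse needs one shaped microwave tone in addition to the resonator and NV ensemble proposed in Ref. [3]. We take $\sqrt Ng/2\pi=10$ MHz, $\kappa/2\pi=1$ MHz and $\gamma_\phi/2\pi=20$ kHz, which lie within the ranges tabulated there, and neglect $\gamma$. This gives $C_\phi=5000$ and the following values.

| Device | Dissipative squeezing, Eq. (3) | Matched pulse, Eq. (7) |
|---|---|---|
| Floquet cavity, $\mathcal G=0.2$ | $-10$ dB | $-14$ dB |
| Ideal squeezed reservoir, $\mathcal G=1$ | $-17$ dB | $-28$ dB |

The condition $N\epsilon^3\gg1$ is well satisfied for $N\sim10^{12}$. These numbers are evaluations of idealized formulas. They assume a shot-noise-limited pulse and an initial excited fraction well below $\epsilon$.

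The first row also assumes Eq. (2). Because the cavity field is bright, neglecting off-resonant terms demands a larger $\Delta_c$ than in Ref. [3]. We have not analyzed those corrections. The reservoir version does not rely on Eq. (2).

The counting scheme is much more demanding. Any detector inefficiency adds to $\nu$, and must be $O(1/N)$ for Heisenberg scaling.

## VII. Conclusions

We have shown that squeezing the excitation number improves the performance of a dephasing two-level ensemble from $C_\phi^{-1/2}$ to $C_\phi^{-1}$, using only the cavity. This scaling is optimal, as is the known $C^{-1/2}$ scaling under spontaneous emission. With photon counting and negligible spontaneous emission, the Heisenberg scaling of Ref. [3] extends to finite dephasing. The sharp constants remain open, as does the question of whether a linear cavity can reach Heisenberg scaling under dephasing without detection.

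## Appendix A: Dynamics under the matched pulse

With $H=H_{\rm eff}+H_d$ and $\gamma_2=\gamma_\phi+\gamma/2$, Eq. (1) gives the Langevin equations

$$
\begin{aligned}
\dot P&=-2g_xS_x-\tfrac\kappa2P+F+\sqrt\kappa\,P_{\rm in},\\
\dot X&=-2g_yS_y-\tfrac\kappa2X+\sqrt\kappa\,X_{\rm in},\\
\dot S_x&=-g_yPS_z-\gamma_2S_x+\zeta_x,\\
\dot S_y&=-g_xXS_z-\gamma_2S_y+\zeta_y,\\
\dot S_z&=g_xXS_y+g_yPS_x-\gamma N_e+\zeta_z.
\end{aligned}\tag{A1}
$$

The inputs $X_{\rm in}$ and $P_{\rm in}$ are white noises of unit strength. The noise $\zeta_z$ has strength $\gamma\langle N_e\rangle$. Dephasing noise enters only $\zeta_x$ and $\zeta_y$.

We write $O=\bar O+\delta O$, with $\bar X=\bar S_y=0$. In the limit of Sec. III, the nonzero mean spin components are $O(N)$, $\bar P$ and $\delta S_\alpha$ are $O(\sqrt N)$, and $\delta X$ and $\delta P$ are $O(1)$. Products of fluctuations are smaller than the linear terms by $N^{-1/2}$, and we drop them.

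**Fluctuations.** To this order, $\bar Q=\bar N_e+\epsilon\bar P^2/4$ and $\delta Q=\delta S_z+\epsilon\bar P\,\delta P/2$. Equation (A1) gives

$$
\begin{aligned}
\delta\dot S_z&=g_y(\bar P\,\delta S_x+\bar S_x\,\delta P)-\gamma\,\delta S_z+\zeta_z,\\
\delta\dot P&=-2g_x\,\delta S_x-\tfrac\kappa2\delta P+\sqrt\kappa\,P_{\rm in},\\
\dot{\bar P}&=-2g_x\bar S_x-\tfrac\kappa2\bar P+F.
\end{aligned}
$$

Because $\epsilon g_x=g_y$, the terms containing $\delta S_x$ and $\bar S_x$ cancel in $\delta\dot Q$:

$$
\delta\dot Q=\tfrac\epsilon2(F-\kappa\bar P)\,\delta P+\tfrac\epsilon2\sqrt\kappa\,\bar PP_{\rm in}-\gamma\,\delta S_z+\zeta_z. \tag{A2}
$$

Equation (5) removes the first term. For $\gamma=0$, it follows that

$$
\frac{d}{dt}\mathrm{Var}(Q)=\frac{\epsilon^2\kappa\bar P^2}{4}=\epsilon\,\frac{d\bar Q}{dt}. \tag{A3}
$$

A brief preliminary pulse prepares a slightly tilted coherent spin state and a coherent cavity field. This seed has $\mathrm{Var}(Q)\le\bar Q$, and we choose $\bar Q(0)$ to be a negligible fraction of $\epsilon N$. At the final time $T$ we have $\bar P=0$, so $\delta Q=\delta S_z$ and $\bar Q=N/2$. Integrating Eq. (A3) gives Eq. (6), without eliminating the cavity.

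**Mean fields.** Let $x=2\bar S_x/N$, $z=2\bar S_z/N$ and $p=\kappa\bar P/(2Ng_x)$. Under Eq. (5),

$$
\dot p=\tfrac\kappa2(p-x),\qquad \dot x=-Rpz-\gamma_2x,\qquad \dot z=Rpx-\gamma(1+z).
$$

The pulse $F=2Ng_xp$ is found by integrating backward from $p(T)=z(T)=0$, with $x(T)$ tuned so that the trajectory begins at the seed. Backward in time, $p$ relaxes to $x$ at rate $\kappa/2$. For $R\ll\kappa$, we thus have $p=x$ except during the last few cavity lifetimes, in which the spin barely moves.

For $\gamma=0$ and a small seed, the solution is

$$
x=(1-\eta)\,\mathrm{sech}\,s,\qquad z=-\eta+(1-\eta)\tanh s,
$$

where $s=(R-\gamma_\phi)(t-t_0)$ and $t_0$ is the time of the pulse maximum. Hence

$$
x^2=(1+z)(1-2\eta-z), \tag{A4}
$$

which equals $1-2\eta$ at the equator.

**Spontaneous emission.** For $\gamma\ll R\ll\kappa$, the trajectory and the damping of $\delta Q$ receive only relative corrections of order $\gamma/R$. The noise $\zeta_z$ adds to Eq. (6) the variance

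$$
\gamma\int\bar N_e\,dt=\frac{\gamma N}{2R}\int_{-1}^0\frac{(1+z)\,dz}{x^2}=\frac{\gamma N}{2R}\ln\frac{2-2\eta}{1-2\eta}.
$$

This gives Eq. (8).

**Squeezed reservoir.** Now let $g_x=g_y=g$, and add a reservoir with coupling rate $\kappa_s$ and squeezing parameter $r$ [6]. The cavity linewidth is $K=\kappa+\kappa_s$. The input noise of $P$ has strength $\epsilon=(\kappa+\kappa_se^{-2r})/K$.

We take $Q=N_e+a^\dagger a$ and $F=K\bar P$. The same cancellation gives $\dot{\bar Q}=K\bar P^2/4$ and $\frac{d}{dt}\mathrm{Var}(Q)=\epsilon K\bar P^2/4$, so Eq. (A3) is recovered. The mean fields evolve with $R=2Ng^2/K$. For $\kappa_se^{-2r}\ll\kappa$, this equals $2\epsilon Ng^2/\kappa$, which corresponds to $\mathcal G=1$.

## Appendix B: Squeezing produced by photon counting

Until the last click, the state is permutation invariant and commutes with $S_z$. It is therefore a mixture of the normalized projectors $\Pi_{J,m}$ onto the joint eigenspaces of $\mathbf S^2$ and $S_z$. The labels $(J,m)$ follow a classical Markov chain [16].

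Emission lowers $m$ by one at rate $\Gamma A$ and leaves $J$ unchanged. Here

$$
A=J(J+1)-m(m-1)\le\beta^2,\qquad \beta=\frac{N+1}{2}.
$$

Dephasing changes only $J$. Its adjoint generator maps $\mathbf S^2$ to $-2\gamma_\phi(S_x^2+S_y^2-N/2)$. The drift of $J(J+1)$ is thus

$$
-2\gamma_\phi(A-m-N/2)\ge-2\gamma_\phi A. \tag{B1}
$$

The drift in Eq. (B1) is positive if $A=0$ and $m>-N/2$, so the ground state is the only absorbing state. If the threshold is never reached, we take the ground state as the output.

**Last click.** We choose the local oscillator so that the two detectors have jump operators $\sqrt{(1-\nu)\Gamma/2}\,(\beta\pm S_-)$. The phase shift maps the minus outcome onto the plus outcome. A click therefore turns $\Pi_{J,m}$ into

$$
\frac{(\beta+S_-)\,\Pi_{J,m}\,(\beta+S_+)}{\beta^2+A}.
$$

This state has $\langle S_y\rangle=0$ and

$$
\langle S_x\rangle=\frac{\beta A}{\beta^2+A}\ge\frac{A}{N+1}. \tag{B2}
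$$

Its $S_z$ distribution is the same as if the click came either from the oscillator, at rate $(1-\nu)\Gamma\beta^2$, or from an emission, at rate $(1-\nu)\Gamma A$. We may therefore treat the final $m$ as the value of the chain at a stopping time.

**Variance.** Mark the emitted photons independently as detected, with probability $1-\nu$, and extend this sequence indefinitely. Let $k_n$ be the index of the $n$th detected photon, with $k_0=0$. It is negative binomial, with variance $n\nu/(1-\nu)^2$.

For threshold $n$, the total number $k=N/2-m$ of emitted photons obeys

$$
\min(k_n,N)\le k\le\min(k_{n+1},N).
$$

Its mean is below $N/2$ for $n=0$ and at least $N/2$ for $n=\lceil N/2\rceil$. A suitable random choice between two consecutive thresholds $n_0$ and $n_0+1$, with $n_0<N/2$, therefore gives $\mathbb E[m]=0$.

We can then write $k=\min(k_{n_0},N)+d$, with $0\le d\le2+\ell$, where $\ell=k_{n_0+2}-k_{n_0}-2$. Thus $|d-1|\le1+\ell$, and

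$$
\mathbb E[(1+\ell)^2]=\frac{1+4\nu+\nu^2}{(1-\nu)^2}.
$$

Truncation does not increase a variance. For $V=\mathbb E[m^2]=\mathrm{Var}(S_z)$ and $\nu=2/C_\phi\le0.02$, the triangle inequality gives

$$
\sqrt V\le\frac{\sqrt{n_0\nu}+\sqrt{1+4\nu+\nu^2}}{1-\nu}\le1.07\left(1+\sqrt{N/C_\phi}\right). \tag{B3}
$$

For $N\ge10$ and $C_\phi\ge100$, this implies $V+\sqrt V<3N/8$.

**Mean spin.** Consider $M=J(J+1)-Nm/4$. By Eq. (B1), its drift is at least $(N\Gamma/4-2\gamma_\phi)A=0$. It is thus a bounded submartingale, with initial value $N^2/8+N/2$. Optional stopping and $\mathbb E[m]=0$ give

$$
\mathbb E[J(J+1)]\ge N^2/8+N/2.
$$

Just before the last click, the projection is $m$ or $m+1$. The value of $A$ at that moment is therefore at least $J(J+1)-m^2-|m|$. This inequality and Eq. (B2) also hold for the ground-state output, where $A=0$. Hence

$$
\mathbb E[A]\ge\frac{N^2}{8}+\frac N2-V-\sqrt V\ge\frac{N(N+1)}{8}.
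$$

Equation (B2) now gives $\langle S_x\rangle\ge N/8$. Since $\langle S_y\rangle=\langle S_z\rangle=0$, we obtain $\xi^2\le64V/N$. Inserting Eq. (B3) proves Eq. (10).

## Appendix C: Bound for arbitrary cavity control

We condition on all real measurement records and unravel every unobserved channel. The joint state of atoms, cavity and ancillas is then a random pure state $\psi$, whose average is $\rho$. The controls cannot depend on the fictitious records, so we may choose those unravelings freely. We assume that the cavity moments appearing below are finite.

In the state $\psi$, define

$$
\mathbf m=\langle\mathbf S\rangle,\qquad V_\alpha=\mathrm{Var}(S_\alpha),\qquad \mathcal V=\sum_\alpha V_\alpha=\langle\mathbf S^2\rangle-|\mathbf m|^2.
$$

Let $f=4\,\mathbb E[\mathcal V]/N$. A pure product state of the atoms has $\mathcal V=N/2$, so $f(0)=2$.

**Relation to squeezing.** Choose orthogonal axes with axis 3 along the mean spin of $\rho$ and axis 1 along its squeezed direction. For each $\psi$, the uncertainty relation gives $|\langle S_3\rangle|\le2\sqrt{V_1\mathcal V}$. Averaging with the Cauchy–Schwarz inequality, and using $\mathbb E[V_1]\le\mathrm{Var}_\rho(S_1)$, we find

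$$
\langle S_3\rangle_\rho^2\le4\,\mathrm{Var}_\rho(S_1)\,\mathbb E[\mathcal V],\qquad\text{so that}\qquad \xi^2\ge1/f. \tag{C1}
$$

**Drift of a variance.** Let $\mathcal L$ be the full generator, with jump operators $L$. For Hermitian $O$ and $\delta O=O-\langle O\rangle$, the standard trajectory equations [17] give the drift of $\mathrm{Var}(O)$ as

$$
2\,\mathrm{Cov}(O,\mathcal L^\dagger O)+\sum_L\left\{\langle[O,L]^\dagger[O,L]\rangle-q_L(O)\right\}. \tag{C2}
$$

Covariances are symmetrized. The term $q_L$ is the rate of quadratic variation of $\langle O\rangle$:

$$
q_L(O)=\begin{cases}
4\,(\mathrm{Re}\langle\delta O\,L\rangle)^2&\text{homodyne detection},\\
2\,|\langle\delta O\,L\rangle|^2&\text{heterodyne detection},\\
\langle L^\dagger\,\delta O\,L\rangle^2/\langle L^\dagger L\rangle&\text{photon counting}.
\end{cases}
$$

We now sum Eq. (C2) over $O=S_x,S_y,S_z$, one process at a time.

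**Controls.** Uniform fields leave $\mathcal V$ invariant. Operations on the cavity and ancillas leave the average atomic state unchanged. Since $\mathcal V$ is concave in that state, they cannot increase $\mathbb E[\mathcal V]$.

**Coupling and cavity loss.** The coupling $g(XS_x-PS_y)$ conserves $\mathbf S^2$ and gives

$$
\dot{\mathbf m}=g\langle X\,\mathbf e_x\times\mathbf S-P\,\mathbf e_y\times\mathbf S\rangle.
$$

Let $\mathbf u=\mathrm{Cov}(\mathbf S,X)$ and $\mathbf v=\mathrm{Cov}(\mathbf S,P)$. The mean cavity field only rotates $\mathbf m$. The coupling therefore contributes

$$
-2g\,\mathbf m\cdot(\mathbf e_x\times\mathbf u-\mathbf e_y\times\mathbf v)\le gN(|\mathbf u|+|\mathbf v|).
$$

Heterodyne unraveling of $\sqrt\kappa\,a$ contributes $-\frac\kappa2(|\mathbf u|^2+|\mathbf v|^2)$. Maximizing over $|\mathbf u|$ and $|\mathbf v|$, the sum is at most

$$
g^2N^2/\kappa, \tag{C3}
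$$

whatever the state of the cavity.

**Dephasing.** The first two terms of Eq. (C2) give $\gamma_\phi[N-2(V_x+V_y)]$. We unravel each $\sqrt{\gamma_\phi/2}\,\sigma_j^z$ by homodyne detection. Then

$$
\sum_jq_j(S_z)=2\gamma_\phi\sum_j\mathrm{Cov}(S_z,\sigma_j^z)^2\ge\frac{8\gamma_\phi V_z^2}{N}\ge\gamma_\phi\Big(2V_z-\frac N8\Big).
$$

Dephasing thus contributes at most

$$
\gamma_\phi(9N/8-2\mathcal V). \tag{C4}
$$

**Spontaneous emission.** The first two terms of Eq. (C2) give

$$
\gamma\,[N/2+\langle N_e\rangle-V_x-V_y-2V_z]\le\gamma(3N/2-\mathcal V).
$$

We split each decay channel into two halves with jump operators $\sqrt{\gamma/2}\,\sigma_j^-$. For the first half we use heterodyne detection. The Cauchy–Schwarz inequality gives

$$
\sum_j[q_j(S_x)+q_j(S_y)]\ge\frac{\gamma}{2N}\,|\langle\delta S_+\,S_-\rangle|^2=\frac{\gamma}{2N}(V_x+V_y+m_z)^2.
$$

For the second half we use photon counting. Since $\sum_j\langle\sigma_j^+\,\delta S_z\,\sigma_j^-\rangle=V_z-\langle N_e\rangle$ and $\langle N_e\rangle\le N$,

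$$
\sum_jq_j(S_z)\ge\frac{\gamma}{2N}(V_z-m_z-N/2)^2.
$$

The two quantities being squared add up to $\mathcal V-N/2$. Spontaneous emission therefore contributes at most

$$
\gamma\left[\frac{3N}{2}-\mathcal V-\frac{(\mathcal V-N/2)^2}{4N}\right]. \tag{C5}
$$

**Combined inequality.** Adding Eqs. (C3)–(C5) and averaging with Jensen's inequality, we obtain

$$
\dot f\le\frac{4Ng^2}{\kappa}+\gamma\left[6-f-\frac{(f-2)^2}{16}\right]+\gamma_\phi\left[\frac92-2f\right].
$$

Both brackets are negative for $f\ge6$. The first is below $-4C$ when $f\ge6+8\sqrt C$, and the second is below $-4C_\phi$ when $f\ge6+2C_\phi$. In either case $\dot f<0$. Since $f(0)=2$, the function $f$ never exceeds $6+\min\{8\sqrt C,2C_\phi\}$. Equation (C1) then gives Eq. (11).
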